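\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\core}{core}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}[1]{\medskip\noindent{\bf #1}\quad\ignorespaces}

\title{Injections of the Johnson kernel, by counting area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed orientable surface of genus at least 4. We give a short proof of the theorem of Brendle and Margalit, completed by Kida, that every injection of a finite index subgroup of the Johnson kernel $\K$ into the Torelli group $\I$ is conjugation by a mapping class, and hence that $\Comm(\K)\cong\Aut(\K)\cong\Mod(S)$. The proof applies to every subgroup of $\I$ containing a nontrivial power of each genus 1 separating twist. It uses no theorem about curve complexes. The ingredients are reduction theory for subgroups, an Euler characteristic count, and the Humphries generators.
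\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed, connected, oriented surface of genus $g\geq 4$. We write $\Mod(S)$ for its \emph{extended mapping class group} and $\Mod^+(S)$ for the orientation preserving subgroup. The kernel of the action on $H_1(S,\Z)$ is the \emph{Torelli group} $\I$. The twists about separating curves generate a normal subgroup $\K<\I$, the \emph{Johnson kernel}. We give a new proof that the group structure of $\K$ determines $\Mod(S)$.

\p{Abstract commensurators}
The isomorphisms between finite index subgroups of a group $\Gamma$, taken up to restriction to smaller finite index subgroups, form a group $\Comm(\Gamma)$. The following theorem was conjectured by Farb and is due to Brendle and Margalit \cite{BM04}.

\begin{mthm}\label{comm}
For $g\geq4$, the natural maps $\Mod(S)\to\Aut(\K)\to\Comm(\K)$ are isomorphisms.
\end{mthm}

It is deduced from a statement about injections.

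\begin{mthm}\label{inj}
Let $g\geq 4$, and let $G$ be a subgroup of $\I$ that contains a nontrivial power of the Dehn twist about each separating curve of genus $1$. For every injective homomorphism $\phi\colon G\to\I$ there is a unique $f\in\Mod(S)$ with $\phi(h)=fhf^{-1}$ for all $h\in G$.
\end{mthm}

The case where $G$ has finite index in $\K$ is Main Theorem~2 of \cite{BM04}. The case where $G$ has finite index in $\I$ goes back to Farb and Ivanov \cite{FI}.

\p{Co-Hopfian property}
Conjugation by an element of $\Mod(S)$ preserves $\K$ and $\I$, and preserves the index of a subgroup in either one. So Main Theorem~\ref{inj} has the usual consequences.

\begin{cor}
If $G$ has finite index in $\K$ or in $\I$, then every injection $G\to G$ is onto. The subgroup $\K$ is characteristic in $\I$.
\end{cor}

\p{Earlier proofs}
The argument of \cite{BM04} first recognizes twists by the ranks of their centralizers, which yields a superinjective map of the complex of separating curves. Nonseparating curves are then encoded by ``sharing pairs'' of separating curves. A theorem of Harer \cite{Harer} on arc complexes shows that the encoding is consistent, and a theorem of Irmak \cite{Irmak} on the complex of curves supplies the homeomorphism. The addendum \cite{BM08} treats genus 3.

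Kida \cite{Kida13} found a gap in the treatment of superinjective maps in \cite{BM04}. He filled it by proving, by induction over surfaces with boundary, that these maps are surjective; see also \cite{Kida11,KidaInj}. For $g\geq7$, Main Theorem~\ref{comm} is also a case of a later theorem on normal subgroups \cite{BM19}, which concerns commensurations rather than injections. All of these proofs rest on the rigidity of the complex of curves \cite{Iv97,Irmak}.

The proof below uses none of these results. Beyond elementary facts on curves and twists \cite{FM}, it quotes only Facts~\ref{gens} and~\ref{red}. Its main point is that, although $\K$ contains no bounding pair maps, it detects a bounding pair through the subgroups supported on the two sides. An area count shows that $\phi$ respects such decompositions of $S$, and nonseparating curves can then be read off as boundary curves.

\p{Remarks}
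Several ideas are borrowed. The plan of recovering $\phi$ from an action on curves is Ivanov's, as is the test for intersection number one in Lemma~\ref{one} \cite{Iv97}. Our regions are the sides of the dividing sets of \cite{BM19}. That paper also attaches subsurfaces to nonabelian subgroups, and reports related work of Bridson, Pettet and Souto. Counting arguments related to ours appear in \cite{BM04,KidaInj}, and nested chains of subsurfaces are used in \cite{BCG}. Recovering a curve from two bounding pairs containing it comes from work on the Torelli group \cite{FI,Kida11}. Checking well-definedness on a generating set is Putman's trick \cite{Put}. Spreading rigidity from a finite set of curves by means of twists appears in \cite{AL,HH,IrmakEdge}.

We do not recover the genus 3 case, Kida's results for surfaces with boundary, or the purely combinatorial theorems on superinjective maps.

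\p{Outline}
Fix $\phi\colon G\to\I$ as in Main Theorem~\ref{inj}.

\smallskip
{\bf Step 1}\quad \emph{The injection $\phi$ induces an area preserving map of subsurfaces.} We send a subsurface $R$ to the part of $S$ on which the image of the subgroup supported in $R$ is nonabelian. Area cannot decrease. Since this also holds for the complement of $R$, it cannot increase (Section~\ref{regions}).

\smallskip
{\bf Step 2}\quad \emph{There is an induced map of nonseparating curves.} Such a curve is the common boundary of two disjoint two-holed tori, and the images of these again have one common boundary curve (Section~\ref{welldef}).

\smallskip
{\bf Step 3}\quad \emph{This map is induced by a homeomorphism.} It preserves intersection number one, so it agrees with a homeomorphism on the Humphries curves. The agreement spreads to all nonseparating curves (Sections~\ref{basic} and~\ref{homeo}).

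\smallskip
{\bf Step 4}\quad \emph{The homeomorphism induces $\phi$} (Section~\ref{mainproof}).

\section{Background}

\subsection{Curves and regions}\label{curves}

Fix a hyperbolic metric on $S$. A \emph{curve} is a simple closed geodesic, a \emph{multicurve} is a possibly empty union of disjoint curves, and a \emph{piece} is a component of the complement of a multicurve. Inclusion and disjointness are meant literally. Thus disjoint curves are distinct, while disjoint pieces, being open, may have boundary curves in common. Curves and subsurfaces described topologically are tacitly straightened. In this way $\Mod(S)$ acts on curves and pieces, preserving inclusion and disjointness.

The \emph{area} $|X|$ of an open set $X$ is its hyperbolic area divided by $2\pi$. For a piece $P$ it is the positive integer $-\chi(P)$, and $|S|=2g-2$.

A \emph{region} is a piece $R$ such that $R^c=S-\overline R$ is a piece with the same boundary, and both $R$ and $R^c$ have positive genus. Any connected subsurface of positive genus whose complement is connected and of positive genus straightens to a region. A region of area 1 is a one-holed torus, called a \emph{handle}. A region of area 2 is a two-holed torus cut off by a bounding pair, called a \emph{bead}.

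We write $T_a$ for the Dehn twist about $a$, and $T_H=T_{\partial H}$ for a handle $H$. A nontrivial power of $T_a$ determines $a$. It fixes $b$, or commutes with a nontrivial power of $T_b$, if and only if $i(a,b)=0$.

\p{Handles}
The following facts are seen by identifying curves and arcs in a handle with slopes. Two distinct curves in a handle fill it, and so they lie in no other handle. Each essential arc in a handle misses exactly one curve of the handle, and the curves missed by two disjoint arcs have intersection number at most 1. If $i(a,b)=1$, then $a$ and $b$ lie in a handle $H(a,b)$. Exactly two curves of this handle meet each of $a$ and $b$ once, namely $T_a^{\pm1}(b)=T_b^{\mp1}(a)$.

\subsection{Generators}

A \emph{chain} is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint. A \emph{frame} is a tuple $(c_0,c_1,\dots,c_{2g})$, where $c_1,\dots,c_{2g}$ is a chain and $c_0$ is either boundary curve of a regular neighborhood of $c_1\cup c_2\cup c_3$. The curve $c_0$ meets $c_4$ once and misses the other curves. The intersecting pairs are the \emph{edges} of the frame, and they form a tree. No two disjoint curves of a frame together separate $S$.

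The group $\Mod^+(S)$ acts transitively on frames. Indeed it is transitive on chains of length $2g$, and the hyperelliptic involution of such a chain exchanges the two choices of $c_0$. Given a frame, let $c_{2g+1}$ be the unique curve disjoint from $c_1,\dots,c_{2g-1}$.

\begin{fact}[Humphries \cite{Hum}; see {\cite[Section 4.4]{FM}}]\label{gens}
Fix a frame.
\begin{enumerate}
\item The twists about $c_0,\dots,c_{2g}$ generate $\Mod^+(S)$.
\item The twists about $c_0,\dots,c_{2g-1}$ and $c_{2g+1}$ generate the subgroup of $\Mod^+(S)$ that preserves $c_{2g+1}$ and each of its sides.
\end{enumerate}
\end{fact}

Part (2) is the version of Humphries' theorem for the two-holed surface obtained by cutting along $c_{2g+1}$. It follows from the one-holed version and the Birman exact sequence. Namely, the twists about $c_0,\dots,c_{2g-2}$ generate the mapping class group of a neighborhood $N$ of $c_1\cup\dots\cup c_{2g-2}$. For a suitable curve $d\subset N$, the element $T_{c_{2g-1}}T_d^{-1}$ pushes one of the two holes around a nonseparating simple loop. Its conjugates under the mapping class group of $N$ generate all pushes of that hole, modulo $T_{c_{2g+1}}$.

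An element of $\Mod^+(S)$ fixing every nonseparating curve is central by (1), and so is trivial \cite[Theorem 3.10]{FM}.

\subsection{Cores}

If a subgroup $\Gamma<\I$ preserves a piece $P$, we write $\Gamma|_P$ for its image in the mapping class group of $P$, with the ends of $P$ regarded as punctures. The piece $P$ is \emph{active} for $\Gamma$ if $\Gamma$ preserves it and $\Gamma|_P$ contains two pseudo-Anosov elements with no invariant foliation in common. We need the standard reduction theory for subgroups \cite{BLM,Mc}, in the form given in \cite[Chapters 1, 5 and 7]{Iv92}.

\begin{fact}\label{red}
Let $\Gamma$ be a subgroup of $\I$.
\begin{enumerate}
\item If $\Gamma$ preserves a multicurve, then it preserves each of its curves, each side of each curve, and each complementary piece $P$. The group $\Gamma|_P$ is torsion free.
\item The group $\Gamma$ preserves some multicurve $\sigma$ such that, for each complementary piece $P$, either $P$ is active or $\Gamma|_P$ is cyclic (possibly trivial).
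\item If $P$ is active, then $\Gamma$ fixes no curve that meets $P$, the centralizer of $\Gamma|_P$ in the mapping class group of $P$ is finite, and $P$ is also active for $[\Gamma,\Gamma]$.
\end{enumerate}
\end{fact}

Define $\core(\Gamma)$ to be the union of the active pieces of $\Gamma$. Two active pieces are equal or disjoint, since the boundary of each is fixed and so misses the other. Hence the active pieces are the components of $\core(\Gamma)$.

\begin{lem}\label{core}
Let $\Gamma$ and $\Delta$ be subgroups of $\I$.
\begin{enumerate}
\item An element of $\I$ preserving a piece of area $1$ acts trivially on it. Thus every component of $\core(\Gamma)$ has area at least $2$.
\item If $\Delta<\Gamma$, then $\core(\Delta)\subset\core(\Gamma)$.
\item If $t\in\I$ centralizes $\Gamma$, then $t$ preserves each component of $\core(\Gamma)$ and acts trivially on it.
\item The cores of $\Gamma$ and $\Delta$ are disjoint if and only if $[\Gamma,\Gamma]$ commutes with $[\Delta,\Delta]$.
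\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be a multicurve for $\Gamma$ as in Fact~\ref{red}(2).

(1) The piece is a pair of pants or a handle. The mapping class group of the former is finite. That of the latter acts faithfully on the first homology of the handle, which injects into $H_1(S,\Z)$.

(2) If $P$ is active for $\Delta$, then $\sigma$ misses $P$, and so $P$ lies in a component $Q$ of $S-\sigma$. The group $\Gamma|_Q$ is nonabelian because $\Delta|_P$ is. So $Q$ is active for $\Gamma$.

(3) The element $t$ permutes the active pieces of $\Gamma$. Now apply parts (1) and (3) of Fact~\ref{red}.

(4) Suppose that the commutator subgroups commute, and let $P$ and $Q$ be active for $\Gamma$ and $\Delta$ respectively. They are also active for the commutator subgroups. By (3), $[\Delta,\Delta]$ fixes every curve in $\overline P$, so no such curve meets $Q$. If $Q$ met $P$, it would therefore lie in $P$ and contain one of these curves. So $P$ and $Q$ are disjoint.

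For the converse it suffices to show that $[\Gamma,\Gamma]$ is supported in $\core(\Gamma)$. Write each element of $\Gamma$ as a product of factors supported in the components of $S-\sigma$. Factors in different components commute. Factors in a component $P$ with $\Gamma|_P$ cyclic also commute, since they lie in the abelian group generated by one element and the twists about $\partial P$. So only the active components contribute to a commutator.
\end{proof}

\section{Regions}\label{regions}

From now on $\phi\colon G\to\I$ is as in Main Theorem~\ref{inj}. The goal of this section is to obtain from $\phi$ a map of regions that preserves area, inclusion and disjointness.

\subsection{Counting area}

For a region $R$ with $|R|\geq2$, let $G_R$ be the group of elements of $G$ supported in $R$. The boundaries of the handles in $R$ fill $R$, and $G_R$ contains a nontrivial power of the twist about each of them. So $G_R$ fixes no curve meeting $R$, and $G_R|_R$ is nonabelian. On the other hand $G_R$ fixes every curve disjoint from $R$. By Fact~\ref{red}(2), it follows that $\core(G_R)=R$. We define
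\[ \Phi(R)=\core(\phi(G_R)). \]

\begin{lem}[Disjointness]\label{disj}
Let $Q$ and $R$ be regions of area at least $2$. If $Q\subset R$, then $\Phi(Q)\subset\Phi(R)$. Further, $Q$ meets $R$ if and only if $\Phi(Q)$ meets $\Phi(R)$.
\end{lem}

\begin{proof}
Apply parts (2) and (4) of Lemma~\ref{core}, and use the injectivity of $\phi$.
\end{proof}

\begin{prop}[Area]\label{area}
If $R$ is a region with $|R|\geq2$, then $\Phi(R)$ is connected and $|\Phi(R)|\geq|R|$. Equality holds if $|R|\leq 2g-4$.
\end{prop}

\begin{proof}
When $|R|\geq3$, there are regions $Q\subset R$ with $|Q|=|R|-1$. To obtain one, cut $R$ along an arc joining two boundary curves, or along any nonseparating arc if $\partial R$ is connected.

We prove the inequality by induction on $|R|$. By Lemma~\ref{disj} the set $\Phi(R)$ is nonempty, so it has area at least 2. Suppose $|R|\geq3$, and take $Q$ as above. The region $Q^c$ meets $R$ but not $Q$. So $\Phi(R)$ contains both $\Phi(Q)$ and the nonempty open set $\Phi(R)\cap\Phi(Q^c)$, and these are disjoint. Hence $|\Phi(R)|\geq|\Phi(Q)|+1\geq |R|$.

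If $|R|\leq 2g-4$, the inequality applies to $R^c$ as well. Since $\Phi(R)$ and $\Phi(R^c)$ are disjoint and $|R|+|R^c|=|S|$, we have equality for both.

For connectedness, recall that every component of $\Phi(R)$ has area at least 2. This settles the case $|R|=2$. If $3\leq|R|\leq 2g-4$, then by induction $\Phi(R)$ contains the connected set $\Phi(Q)$ of area $|\Phi(R)|-1$, which leaves no room for a second component.

Finally, let $|R|=2g-3$, and take two different choices $Q_1,Q_2$ of $Q$. The connected sets $\Phi(Q_1)$ and $\Phi(Q_2)$ have area $2g-4>|S|/2$, so they meet and lie in one component of $\Phi(R)$. Since $Q_2$ meets $Q_1^c$, this component also meets $\Phi(Q_1^c)$. Its area is therefore at least $2g-3$, and again there is no room for another.
\end{proof}

\subsection{Action on regions}

For a region $R$ with $|R|\leq2g-4$, we define
\[ R'=S-\overline{\Phi(R^c)}. \]
This makes sense for handles too, and we begin with them.

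\begin{prop}[Handles]\label{handles}
If $H$ is a handle, then so is $H'$, and $\phi$ takes each nontrivial power of $T_H$ in $G$ to a nontrivial power of $T_{H'}$.
\end{prop}

\begin{proof}
By Proposition~\ref{area}, $W=\Phi(H^c)$ is a piece of area at least $2g-3$. So $H'$ is empty, a pair of pants, or a handle. Let $t\neq1$ be the image of a power of $T_H$. It centralizes $\phi(G_{H^c})$, so by Lemma~\ref{core} it acts trivially on $W$ and on $H'$. Thus $t=\prod T_a^{n_a}$, where $a$ runs over the curves of $\partial W$.

We claim that $n_a=0$ unless $H'$ is a handle and $a=\partial H'$. Any other $a$ either has $W$ on both sides, or is one of the three boundary curves of a pair of pants $H'$. In the first case, take a loop $x$ that crosses $a$ once and otherwise lies in $W$. In the second, take a loop $x$ that enters $H'$ through $a$, leaves through another boundary curve $b$, and otherwise lies in $W$. The class $t[x]-[x]$, which is zero, equals $\pm n_a[a]$ or $\pm n_a[a]\pm n_b[b]$ respectively. Since $a$, respectively $a\cup b$, does not separate $S$, we get $n_a=0$. As $t\neq1$, the proposition follows.
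\end{proof}

\begin{prop}\label{map}
Let $Q$ and $R$ be regions of area at most $2g-4$.
\begin{enumerate}
\item The set $R'$ is a region, and $|R'|=|R|$.
\item Distinct handles have distinct images. If the boundaries of two handles cross, then so do those of their images.
\item If $Q\subset R$, then $Q'\subset R'$. If $Q$ and $R$ are disjoint, then so are $Q'$ and $R'$.
\item For $h\in G$ we have $h(R)'=\phi(h)(R')$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement on inclusions follows from Lemma~\ref{disj}, and (4) follows from $G_{h(R^c)}=hG_{R^c}h^{-1}$. Proposition~\ref{handles} gives (1) for handles. Since $\phi$ is injective, it also gives (2), and it shows that disjoint handles have disjoint images.

Now let $|R|\geq2$. By Proposition~\ref{area}, $\Phi(R)$ and $\Phi(R^c)$ are disjoint pieces whose union is dense in $S$. They are dense in $R'$ and $(R^c)'$ respectively. So $R'$ and $(R^c)'$ are complementary pieces with the same boundary and with areas $|R|$ and $|R^c|$. Each contains the image of a handle, so they are regions. If $Q$ is disjoint from $R$, then $Q\subset R^c$, and so $Q'\subset(R^c)'=(R')^c$.
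\end{proof}

\section{Nonseparating curves}

In this section we define a map $a\mapsto a'$ of nonseparating curves and show that it comes from a homeomorphism.

\p{Flanking pairs}
Two disjoint beads $A$ and $B$ \emph{flank} a curve $a$ if $a$ is a boundary curve of both. Then $a$ is nonseparating, and $A$ and $B$ lie on opposite sides of it. Since $g\geq4$, they have no other boundary curve in common, and $A\cup a\cup B$ is a region of area $4\leq 2g-4$.

By Proposition~\ref{map}, $A'$ and $B'$ are disjoint beads in the region $(A\cup a\cup B)'$, which is connected and has area 4. So $A'$ and $B'$ also flank a unique curve. We denote this curve by $a'$.

\subsection{Well-definedness}\label{welldef}

\begin{prop}
The curve $a'$ does not depend on the pair of beads flanking $a$.
\end{prop}

\begin{proof}
Choose a frame with $c_{2g+1}=a$. The complement of $a\cup c_1\cup\dots\cup c_{2g-1}$ consists of two annuli, one on each side of $a$, and each abuts all of $c_1,\dots,c_{2g-1}$. If we draw $c_0$ close to $c_1\cup c_2\cup c_3$, it meets only one annulus. In that annulus join $c_{2g-1}$ to $a$ by an arc $\beta$ missing $c_0$. In the other annulus join $c_1$ to $a$ by an arc $\alpha$. Consider the following regular neighborhoods:
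\begin{align*}
A&=N(a\cup\alpha\cup c_1\cup c_2), & B&=N(a\cup\beta\cup c_{2g-1}\cup c_{2g-2}),\\
U&=N(a\cup\alpha\cup c_1\cup c_2\cup c_3), & V&=N(a\cup\beta\cup c_{2g-1}\cup c_{2g-2}\cup c_{2g-3}).
\end{align*}
Modulo 2 we have $[a]=[c_1]+[c_3]+\dots+[c_{2g-1}]$. So the curves defining each neighborhood are independent in $H_1(S,\Z/2)$, and each neighborhood has connected complement. After straightening, $A$ and $B$ are beads flanking $a$. The three-holed tori $U\supset A$ and $V\supset B$ have complements of genus $g-3\geq1$, so they are regions of area 3. Moreover $U$ misses $B$, and $V$ misses $A$.

Let $\Lambda$ be the group in Fact~\ref{gens}(2). By the classification of surfaces, every pair flanking $a$ is of the form $\{h(A),h(B)\}$ with $h\in\Lambda$. Let $m(h)$ be the curve flanked by $h(A)'$ and $h(B)'$. It suffices to show that $m(ht)=m(h)$ for every $h\in\Lambda$ and every generator $t$ of $\Lambda$. Replacing the whole configuration by its image under $h$, we may assume $h=1$.

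All generators other than $T_{c_3}$ and $T_{c_{2g-3}}$ preserve both $A$ and $B$. The twist $t=T_{c_3}$ preserves $B$ and $U$. So $A'$ and $t(A)'$ both lie in $U'$, which is disjoint from $B'$. Hence $m(1)$ and $m(t)$ lie in $\partial B'\cap\partial U'$. If they were different, then all of $\partial B'$ would lie in $\partial U'$. Since $(U')^c$ is connected, it would equal $B'$, giving $2g-2=|U'|+|B'|=5$. This is absurd. The argument for $T_{c_{2g-3}}$ is the same, using $V$.
\end{proof}

Proposition~\ref{map}(4) now gives, for every nonseparating curve $a$,
\begin{equation}\label{equiv}
h(a)'=\phi(h)(a')\qquad\text{for all }h\in G.
\end{equation}

\subsection{Basic topology}\label{basic}

\begin{lem}[Sides]\label{sides}
Let $a$ and $b$ be nonseparating curves, and let $H$ be a handle.
\begin{enumerate}
\item If $a$ misses $H$, then $a'$ misses $H'$.
\item If $a\subset H$, then $a'\subset H'$.
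\item If $a$ and $b$ are disjoint and $a\cup b$ does not separate $S$, then $a'$ and $b'$ are disjoint, and in particular distinct.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Joining $H$ to $a$ by an arc, we get a bead $A\supset H$ with $a\subset\partial A$. It belongs to a pair flanking $a$. So $H'\subset A'$ and $a'\subset\partial A'$.

(2) The powers of $T_H$ fix $a$. By \eqref{equiv} and Proposition~\ref{handles}, a nontrivial power of $T_{H'}$ fixes $a'$, so $a'$ does not cross $\partial H'$. Extend $H$ to a family of $g$ disjoint handles. Their images are $g$ disjoint handles, and every curve missing all of these is separating. By (1), $a'$ misses the $g-1$ images other than $H'$. So it meets $H'$, and therefore lies in it.

(3) Some handle contains $a$ and misses $b$. Apply (1) and (2).
\end{proof}

\begin{lem}\label{distinct}
Let $a$ and $b$ be distinct curves in a handle $H$, and suppose that some arc in $H$, with ends on $\partial H$, crosses each of them exactly once. Then $a'\neq b'$.
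\end{lem}

\begin{proof}
Close up two parallel copies of the arc, using disjoint arcs in $H^c$ whose union does not separate $H^c$. This gives two disjoint curves that together do not separate $S$. By Lemma~\ref{sides}(3) their images are distinct, so one of them, say $e$, has $e'\neq a'$.

The curve $e$ meets each of $a$ and $b$ once and does not lie in $H$. Since $H$ is the only handle containing $a$ and $b$, the handles $H(a,e)$ and $H(b,e)$ are distinct, and hence so are their images. If $a'=b'$, both images would contain the two distinct curves $a'$ and $e'$, which is impossible.
\end{proof}

\begin{lem}[Intersection one]\label{one}
If $i(a,b)=1$, then $i(a',b')=1$. Further, there is a sign $\epsilon=\epsilon(a,b)=\epsilon(b,a)\in\{1,-1\}$ such that
\[ T_a(b)'=T_{a'}^{\epsilon}(b')\qquad\text{and}\qquad T_a^{-1}(b)'=T_{a'}^{-\epsilon}(b'). \]
\end{lem}

\begin{proof}
Let $H=H(a,b)$, and give $a$ and $b$ the slopes $(1,0)$ and $(0,1)$. Lemma~\ref{distinct}, applied to the arc of slope $(1,1)$, shows that $a'$ and $b'$ are distinct curves in $H'$.

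Extend $a,b$ to a chain $c_1,c_2,a,b,c_5,c_6$. The handles $K=H(c_1,c_2)$ and $L=H(c_5,c_6)$ are disjoint, and their boundaries cross $\partial H$. Also $K$ misses $b$, and $L$ misses $a$. All of this passes to the images, by Proposition~\ref{map} and Lemma~\ref{sides}. So $\partial K'$ and $\partial L'$ contain disjoint essential arcs of $H'$ that miss $b'$ and $a'$ respectively. By Section~\ref{curves}, $i(a',b')=1$.

By what we have just proved, the images of $T_a^{\pm1}(b)$ are curves in $H'$ meeting each of $a'$ and $b'$ once. They are distinct, by Lemma~\ref{distinct} applied to the arc of slope $(1,0)$. So they are the two curves $T_{a'}^{\pm1}(b')$ in some order, and this order defines $\epsilon$. The symmetry follows from $T_a^{\pm1}(b)=T_b^{\mp1}(a)$.
\end{proof}

\subsection{Homeomorphism}\label{homeo}

\begin{lem}[Frames]\label{frames}
The image of a frame is a frame. All edges of a frame have the same sign.
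\end{lem}

\begin{proof}
By Lemmas~\ref{sides}(3) and~\ref{one}, the curves $c_1',\dots,c_{2g}'$ form a chain, and $c_0'$ misses all of them except $c_4'$. Regular neighborhoods of $c_1'\cup c_2'\cup c_3'$ and $c_5'\cup\dots\cup c_{2g}'$ have as complement a pair of pants. So $c_0'$ is a boundary curve of one of these neighborhoods. The boundary of the second is separating, so $c_0'$ lies in the boundary of the first, as required.

Let $\{a,b\}$ and $\{a,c\}$ be adjacent edges, with signs $\epsilon$ and $\delta$. The curves $T_a(b)$ and $T_a(c)$ are disjoint and together do not separate $S$. So $T_{a'}^\epsilon(b')$ and $T_{a'}^\delta(c')$ are disjoint. Their algebraic intersection number is $\pm(\epsilon-\delta)$, and hence $\epsilon=\delta$. Since the edges form a tree, all signs agree.
\end{proof}

\begin{prop}\label{rigid}
There is an $f\in\Mod(S)$ with $a'=f(a)$ for every nonseparating curve $a$.
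\end{prop}

\begin{proof}
Composing $\phi$ with conjugation by $u\in\Mod(S)$ replaces each $a'$ by $u(a')$. It preserves or reverses all signs according as $u$ preserves or reverses orientation. Fix a frame $X$. We may first arrange that $X$ has sign $+1$. Since $\Mod^+(S)$ is transitive on frames, we may then also arrange that $c'=c$ for every curve $c$ of $X$. Call a frame with these two properties \emph{good}.

If $Y=(c_0,\dots,c_{2g})$ is good, then so is $T_{c_i}^{\pm1}(Y)$. Indeed, its curves $T_{c_i}^{\pm1}(c_j)$ equal their images: this is clear when $i(c_i,c_j)=0$, and otherwise it is Lemma~\ref{one} with $\epsilon=1$. Its sign is $+1$ because it shares with $Y$ one of the edges $\{c_1,c_2\}$ and $\{c_5,c_6\}$.

By Fact~\ref{gens}(1) and induction on word length, $h(X)$ is good for all $h\in\Mod^+(S)$. Every nonseparating curve $a$ belongs to such a frame, so $a'=a$.
\end{proof}

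\section{Proofs of main theorems}\label{mainproof}

\begin{proof}[Proof of Main Theorem~\ref{inj}]
Let $f$ be given by Proposition~\ref{rigid}, and let $h\in G$. By \eqref{equiv}, we have $fh(a)=\phi(h)f(a)$ for every nonseparating curve $a$. So $h^{-1}f^{-1}\phi(h)f$ is an element of $\Mod^+(S)$ fixing all nonseparating curves. It is therefore trivial, and $\phi(h)=fhf^{-1}$.

For uniqueness, suppose that $u\in\Mod(S)$ centralizes $G$. We have $uT_H^nu^{-1}=T_{u(H)}^{\pm n}$, with sign given by the effect of $u$ on orientation. So $u$ preserves orientation and fixes every handle. Each nonseparating curve is the only curve common to some two handles. Hence $u$ fixes all nonseparating curves, and $u=1$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{comm}]
Main Theorem~\ref{inj} applies to every finite index subgroup of $\K$. By its existence statement, both $\Mod(S)\to\Aut(\K)$ and the composite $\Mod(S)\to\Comm(\K)$ are onto. By its uniqueness statement, the composite is injective. So both maps in the theorem are isomorphisms.
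\end{proof}

The same proof, with $\I$ in place of $\K$, gives $\Comm(\I)\cong\Aut(\I)\cong\Mod(S)$ for $g\geq4$.

\begin{thebibliography}{99}

\bibitem{AL} J.~Aramayona, C.~J.~Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. 282 (2016) 257--283.

\bibitem{BCG} E.~A.~Bering IV, G.~Conant, J.~Gaster, \emph{On the complexity of finite subgraphs of the curve graph}, arXiv:1609.02548.

\bibitem{BLM} J.~S.~Birman, A.~Lubotzky, J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983) 1107--1120.

\bibitem{BM04} T.~E.~Brendle, D.~Margalit, \emph{Commensurations of the Johnson kernel}, Geom. Topol. 8 (2004) 1361--1384.

\bibitem{BM08} T.~E.~Brendle, D.~Margalit, \emph{Addendum to: Commensurations of the Johnson kernel}, Geom. Topol. 12 (2008) 97--101.

\bibitem{BM19} T.~E.~Brendle, D.~Margalit, \emph{Normal subgroups of mapping class groups and the metaconjecture of Ivanov}, J. Amer. Math. Soc. 32 (2019) 1009--1070.

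\bibitem{FI} B.~Farb, N.~V.~Ivanov, \emph{The Torelli geometry and its applications}, arXiv:math/0311123.

\bibitem{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups}, Princeton Math. Series 49, Princeton Univ. Press (2012).

\bibitem{Harer} J.~L.~Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985) 215--249.

\bibitem{HH} J.~Hern\'andez Hern\'andez, \emph{Exhaustion of the curve graph via rigid expansions}, arXiv:1611.08010.

\bibitem{Hum} S.~P.~Humphries, \emph{Generators for the mapping class group}, in: Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer (1979) 44--47.

\bibitem{Irmak} E.~Irmak, \emph{Superinjective simplicial maps of complexes of curves and injective homomorphisms of subgroups of mapping class groups}, Topology 43 (2004) 513--541.

\bibitem{IrmakEdge} E.~Irmak, \emph{Edge preserving maps of the nonseparating curve graphs, curve graphs and rectangle preserving maps of the Hatcher--Thurston graphs}, arXiv:1708.05290.

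\bibitem{Iv92} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monographs 115, Amer. Math. Soc. (1992).

\bibitem{Iv97} N.~V.~Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997) 651--666.

\bibitem{Kida11} Y.~Kida, \emph{Automorphisms of the Torelli complex and the complex of separating curves}, J. Math. Soc. Japan 63 (2011) 363--417.

\bibitem{Kida13} Y.~Kida, \emph{The co-Hopfian property of the Johnson kernel and the Torelli group}, Osaka J. Math. 50 (2013) 309--337.

\bibitem{KidaInj} Y.~Kida, \emph{Injections of the complex of separating curves into the Torelli complex}, arXiv:0911.3926.

\bibitem{Mc} J.~McCarthy, \emph{A ``Tits-alternative'' for subgroups of surface mapping class groups}, Trans. Amer. Math. Soc. 291 (1985) 583--612.

\bibitem{Put} A.~Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008) 287--301.

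\end{thebibliography}

\end{document}
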